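\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\irm{\mathrm{i}}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\Lc{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\Rc{\mathcal R}
\newcommand\Sc{\mathcal S}
\newcommand\U{\mathcal U}
\newcommand\den{\operatorname{den}}
\newcommand\dist{\operatorname{dist}}

\begin{document}
\title[Noncomputable Hausdorff Dimension]{Limits to the Numerical Computation of Hausdorff Dimension of Iterated Function Systems: Complex Continued Fractions of Noncomputable Dimension}
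\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Nussbaum used positive transfer operators to obtain rigorous, convergent upper and lower bounds for the Hausdorff dimension of sets of complex continued fractions. Their method requires the maps to contract a common domain. We show that without this hypothesis no method exists. There is a finite list of blocks of Gaussian integers such that the continued fractions built from these blocks form a set whose Hausdorff dimension is not a computable number. The dimension is Turing equivalent to the halting problem, and in particular it is transcendental. Such dimensions are dense in an interval $[s_0,2]$ with $s_0<2$. Even rough approximation is impossible: no algorithm distinguishes the finite systems whose limit set has dimension at most $s_0$ from those whose limit set is the whole sphere. The proofs use the Cannon--Thurston map of a punctured torus bundle to run a register machine inside a porous set.
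\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether the Hausdorff dimension of the invariant set of an iterated function system (IFS) can always be computed when the system consists of finitely many M\"obius maps with Gaussian integer coefficients. Falk and Nussbaum \cite{FN} study the maps
\[
\theta_b(z)=\frac1{z+b},\qquad b\in\Z[\irm],
\]
under the assumption $\operatorname{Re}b\ge1$. These maps preserve a disc, and their twofold compositions contract it. The dimension is then the value of $s$ at which a positive operator $L_s$ has spectral radius one, and it can be enclosed in intervals that shrink to a point. For other algorithms see \cite{Hensley}, \cite{McMullen}, \cite{JP}, \cite{PV} and \cite{Brown}. Vytnova and Wormell \cite{VW} certified $128$ decimals of the dimension of the Apollonian gasket. De Leo \cite{DeLeo} has raised this to $259$, and has certified $17\,002$ decimals for the real continued fractions with digits $1$ and $2$.

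All of this work depends on contraction, either of the given maps or of an explicitly induced system. Continued fractions make sense without it, and so do limit sets of M\"obius semigroups \cite{FMS}. Let $\B$ be a finite set of blocks of Gaussian integers, and consider the continued fractions whose digits are concatenations of blocks from $\B$. Let $C(\B)$ be the set of values of the convergent infinite ones, and let $\Lambda(\B)$ be the closure of the set of finite ones. In the contracting case $C(\B)$ is the usual invariant set, and $\Lambda(\B)$ differs from it by a countable set.

We prove two theorems, with a constant $s_0<2$. By Theorem~\ref{thm:A}, every interval in $(s_0,2)$ contains a number that equals $\dim_H C(\B)=\dim_H\Lambda(\B)$ for some finite $\B$ and \emph{is not computable}. For this one system, no program produces the successive digits of the dimension. By Theorem~\ref{thm:B}, it is undecidable whether $\Lambda(\B)$ is the whole sphere or has dimension at most $s_0$, even when one of the two is known to hold. So no algorithm finds the dimension of every system even to within a certain fixed tolerance. A noncomputable number is transcendental, and we know of no earlier finite system of continued fraction maps whose dimension has been proved irrational.

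The closest earlier results known to us concern other quantities. Dube \cite{Dube} and Jolivet and Kari \cite{JK} showed that certain intersection and interior properties of self-affine sets are undecidable. Braverman and Yampolsky \cite{BY} constructed noncomputable Julia sets, and Hochman and Meyerovitch \cite{HM} showed that multidimensional shifts of finite type can have noncomputable entropy. Undecidability has also recently been established for the mortality of $2\times2$ integer matrices \cite{Quartz}.

The idea of the proof is as follows. Suppose that a finitely generated monoid $\Sc$ of M\"obius maps has an undecidable membership problem and moves some disc to pairwise disjoint discs. After adjoining finitely many contractions, we obtain an infinite conformal IFS with branches indexed by $\Sc$. Each element of $\Sc$ adds a positive amount to the spectral radius of $L_s$. The dimension therefore encodes $\Sc$, much as Specker's series $\sum_{n\in H}2^{-n}$ encodes a set $H$. Undecidability alone is not enough here, since if the limit set of $\Sc$ has dimension two, so does that of every larger system. The main work is to keep all products of the generators, including those that represent failed computations, inside a porous set.

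For this we use a punctured torus bundle whose group is commensurable with $\mathrm{PSL}_2(\Z[\irm])$. Positive words in the fibre group can transmit an arbitrarily large integer from one digit of a continued fraction to the next. The Cannon--Thurston map confines these words to a strip. Semigroups of this kind, and the columns they fill in the plane, were studied by Cannon and Dicks \cite{CD1}, \cite{CD2}. Two further ideas are adapted from Lohrey and Steinberg \cite{LS1}, \cite{LS2}: checking a counter machine by cancellation between two words, and hiding the states of an automaton in conjugating elements. The one-register coding is Minsky's \cite{Minsky}.

The paper is organized as follows. Section~\ref{sec:prelim} contains notation and a porosity lemma. In Section~\ref{sec:main} we state the main theorems and deduce them from Theorem~\ref{thm:S}, which describes the monoid $\Sc$. The remaining sections prove that theorem. Section~\ref{sec:disp} gives estimates for products of M\"obius maps, Section~\ref{sec:bundle} treats the punctured torus bundle, and Section~\ref{sec:machine} constructs $\Sc$.

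\section{Preliminaries}\label{sec:prelim}

A real number is \emph{computable} if some algorithm, given $k$, returns a rational within $2^{-k}$ of it. All algebraic numbers are computable. By \cite[Chapter 14]{Minsky}, there is a two-counter machine for which the set
\[
H=\{n\ge1:\text{the machine halts when started with counters }(n,0)\}
\]
is Turing equivalent to the halting problem. We fix this machine. The set $H$ is computably enumerable and its complement is not.

Let $Y=\{|z|\le R\}$. Let $\Phi$ be a finite or countable family of at least two M\"obius maps, each sending $\{|z|<2R\}$ into $Y$. Assume that $|\varphi'|\le1/2$ on $Y$ for $\varphi\in\Phi$, and that the discs $\varphi(Y)$ are pairwise disjoint. The limit set of $\Phi$ consists of the points $\bigcap_k\varphi_1\cdots\varphi_k(Y)$ with $\varphi_j\in\Phi$. For functions on $Y$ put
\[
L_sf=\sum_{\varphi\in\Phi}|\varphi'|^s\,f\circ\varphi,\qquad
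\lambda(s)=\lim_{k\to\infty}\|L_s^k1\|_\infty^{1/k}\in(0,\infty].
\]

\begin{thm}[{\cite[Theorem 3.15]{MU}}]\label{thm:MU}
The limit set of $\Phi$ has Hausdorff dimension $\inf\{s\ge0:\lambda(s)<1\}$. This number is also the supremum of the dimensions of the limit sets of the finite subfamilies of $\Phi$.
\end{thm}

Where it is finite, $\lambda$ is log convex and satisfies $\lambda(s+t)\le2^{-t}\lambda(s)$ for $t>0$. A composition of maps from $\Phi$ has no pole in $\{|z|<2R\}$, so the modulus of its derivative varies by a factor of at most $9$ on $Y$. Hence
\begin{equation}\label{distortion}
\max_Y L_s^k1\le9^s\min_Y L_s^k1 .
\end{equation}
By positivity, $\lambda(s)^k$ lies between this minimum and this maximum. Consequently, for finite $\Phi$ with Gaussian integer coefficients, the dimension is computable, uniformly in $\Phi$.

Throughout, $G=\mathrm{PSL}_2(\Z[\irm])$, $T_b(z)=z+b$ and $J(z)=-1/z$. The maps $J$ and $T_b$, $b\in\Z[\irm]$, generate $G$. The stabilizer of $\infty$ in $G$ consists of the maps $\pm z+b$. The group $G$ is transitive on $\Q(\irm)\cup\{\infty\}$, whose points we call \emph{cusps}. For $r\in\Q(\irm)$, let $\den(r)$ be the modulus of the denominator of $r$ in lowest terms. Then $|r-r'|\ge1/(\den(r)\den(r'))$ for $r\ne r'$. A M\"obius map with $g(\infty)\ne\infty$ has the form
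\[
g(z)=\alpha(g)-\frac{\kappa(g)}{z-\beta(g)},\qquad \alpha(g)=g(\infty),\quad\beta(g)=g^{-1}(\infty).
\]
If $g\in G$, then $|\kappa(g)|=\den(\alpha(g))^{-2}=\den(\beta(g))^{-2}\le1$.

Given a cusp $r$ and points $u,v\ne r$, choose $\gamma\in G$ with $\gamma(r)=\infty$ and define the \emph{displacement}
\[
D_r(u,v)=\gamma(v)-\gamma(u).
\]
It is well defined up to sign and is $G$-invariant. For a fixed choice of $\gamma$ we have $D_r(u,w)=D_r(u,v)+D_r(v,w)$. For finite $r$,
\begin{equation}\label{disp}
D_r(u,v)=\kappa_r\Big(\frac1{u-r}-\frac1{v-r}\Big),\qquad|\kappa_r|=\den(r)^{-2},
\end{equation}
where $1/\infty=0$. The numbers $D_r(\infty,u)$ play the role of the digits of $u$, without reference to a particular expansion. For $g\in G$ define
\[
\D(g)=\{\alpha(g),\beta(g)\}\cup\{D_r(\infty,g(\infty)):r\in\Q(\irm),\ r\ne g(\infty)\}
\]
if $g(\infty)\ne\infty$, and $\D(g)=\{g(0)\}$ otherwise. A \emph{strip set} is the set of points within a fixed distance of a finite union of real lines through $0$. A set $\Rc\subset G$ is \emph{narrow} if one strip set contains $\D(g)$ for all $g\in\Rc$.

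\begin{lem}\label{lem:porous}
Let $W$ be a strip set, let $B>0$, and let $\Pi$ be the set of $u$ such that $|u|\le B$ and $D_r(\infty,u)\in W$ for all $r\in\Q(\irm)\setminus\{u\}$. The upper box dimension $s_0$ of $\Pi$ is less than $2$, and
\[
\sum_{r\in\Pi\cap\Q(\irm)}\den(r)^{-2s}<\infty\qquad\text{for }s>s_0.
\]
\end{lem}

\begin{proof}
There are $h_0\ge1$ and $c_0>0$ such that every disc of radius $h\ge h_0$ contains a disc of radius $c_0h$ that misses $W$. Put $A=4\sqrt{h_0}$. Fix $u\in\C$ and $0<\varrho<1$, and let $Q=A\varrho^{-1/2}$. By Dirichlet's theorem for $\Z[\irm]$, there is $r\in\Q(\irm)$ with $d:=\den(r)\le Q$ and $|u-r|\le2/(dQ)$.

The map $F(z)=D_r(\infty,z)$ sends $\Pi\setminus\{r\}$ into $W$. Suppose that $\Delta$ is a disc of radius $a$ whose centre is at distance $l\ge2a$ from $r$. By \eqref{disp}, $F(\Delta)$ is a disc of radius at least $a/(dl)^2$, and $|F'|$ varies by a factor of at most $9$ on $\Delta$.

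If $|u-r|\ge\varrho/2$, take $\Delta$ with centre $u$ and radius $a=\varrho/4$. Then $F(\Delta)$ has radius at least $\varrho Q^2/16=h_0$. If $|u-r|<\varrho/2$, take $a=\varrho/(4A^2h_0)$ and centre $r+2a$. Then $F(\Delta)$ has radius at least $1/(4aQ^2)=h_0$. In both cases $\Delta$ lies within distance $\varrho$ of $u$ and contains a disc of radius $c_0a/9$ that misses $\Pi$.

Thus $\Pi$ is porous: for some $k$, whenever a small square is divided into $k^2$ equal squares, one of them misses $\Pi$. Hence $s_0\le\log(k^2-1)/\log k<2$. The series converges because the rationals with $\den(r)\le2^j$ are $4^{-j}$-separated.
\end{proof}

\section{Iterated Function Systems Given by Blocks of Complex Digits}\label{sec:main}

\subsection{The problems}
A \emph{block} is a finite word $w=b_1\cdots b_k$ of Gaussian integers. We write $\theta_w=\theta_{b_1}\circ\cdots\circ\theta_{b_k}$, so that $\theta_w(0)$ is the continued fraction with digits $b_1,\dots,b_k$. For a finite set $\B$ of blocks, define subsets of the Riemann sphere $\hat\C$ by
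\begin{align*}
\Lambda(\B)&=\text{the closure of }\{\theta_{w_1\cdots w_k}(0):k\ge0,\ w_j\in\B\},\\
C(\B)&=\Big\{\lim_{k\to\infty}\theta_{w_1\cdots w_k}(0):w_j\in\B,\text{ and the limit exists}\Big\}.
\end{align*}
Our main results are the following, with the same constant $s_0<2$ in both.

\begin{thm}\label{thm:A}
For every nonempty open interval $I\subset(s_0,2)$ there is a finite set of blocks $\B$ such that
\[
\delta:=\dim_HC(\B)=\dim_H\Lambda(\B)
\]
lies in $I$ and is Turing equivalent to the halting problem. In particular, $\delta$ is not computable and is transcendental.
\end{thm}

\begin{thm}\label{thm:B}
There is a computable sequence of finite sets of blocks $\B_n$, of bounded cardinality, such that $\Lambda(\B_n)=\hat\C$ if $n\in H$, and $\dim_H\Lambda(\B_n)\le s_0$ if $n\notin H$. Hence no algorithm computes $\dim_H\Lambda(\B)$ from $\B$ with error less than $(2-s_0)/2$, and none decides whether $\Lambda(\B)$ has positive area.
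\end{thm}

Each $\theta_b$ belongs to $G$. Conversely, $T_b=\theta_0\theta_b$ and $J=\theta_0\theta_1\theta_{-1}\theta_1$, so every element of $G$ equals $\theta_w$ for a block $w$ that can be found effectively. Since $J$ exchanges $0$ and $\infty$, conjugation by $J$ lets us work with finite subsets of $G$ in place of $\B$ and with the base point $\infty$ in place of $0$. We do so from now on.

Both theorems rest on the next result, whose proof is deferred to Sections~\ref{sec:disp}--\ref{sec:machine}. Let
\[
\U=\{J,\ T_{20},\ T_{-21},\ T_{20\irm},\ T_{-21\irm}\}.
\]
This set generates $G$ as a monoid. Given $B\ge1$ and a strip set $W$, call $g\in G$ \emph{confined} if
\[
g(\infty)\ne\infty,\qquad|\alpha(g)|,\,|\beta(g)|\le B,\qquad\D(g)\subset W.
\]

\begin{thm}\label{thm:S}
There are a finitely generated submonoid $\Sc$ of $G$, a computable sequence $g_1,g_2,\dots$ in $G$, a number $B\ge1$ and a strip set $W$ with the following properties. Here $\Sc_n$ denotes the monoid generated by $\Sc$ and the five elements $ug_n^{-1}$, $u\in\U$.
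\begin{enumerate}
\item[(i)] Every $g_n$ is confined.
\item[(ii)] If $n\in H$, then $g_n\in\Sc$.
\item[(iii)] If $n\notin H$, then every element of $\Sc_n\setminus\{1\}$ is confined.
\end{enumerate}
\end{thm}

We let $\Pi$ and $s_0$ be given by Lemma~\ref{lem:porous} for this $B$ and $W$. Thus $\alpha(g)\in\Pi$ for every confined $g$.

\subsection{Approximation to a fixed tolerance}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take for $\B_n$ the generators of $\Sc_n$. If $g_n\in\Sc$, then $\Sc_n$ contains $\U$ and so equals $G$. Thus for $n\in H$ the orbit $\Sc_n(\infty)$ is dense in $\hat\C$. For $n\notin H$ it lies in $\Pi\cup\{\infty\}$, and its closure has dimension at most $s_0$.
\end{proof}

Since translations are not confined, the same argument shows that
\begin{equation}\label{member}
g_n\in\Sc\iff n\in H.
\end{equation}

\subsection{An auxiliary infinite IFS}
Put $\Sc^*=\Sc\cup\{g_n:n\ge1\}$. Every element of $\Sc^*\setminus\{1\}$ is confined, by (i) and by (iii) applied to any $n\notin H$. Choose $\zeta\in\Z[\irm]$ with
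\[
\dist(\zeta,W)>B+3,\qquad|\zeta|\ge10(B+1),
\]
and let $X=\{|z-\zeta|\le1/4\}$. For $\sigma\in\Sc^*\setminus\{1\}$ and $z\in X$ we have $|z-\beta(\sigma)|\ge1$. Therefore
\begin{equation}\label{small}
|\sigma(z)-\alpha(\sigma)|\le|\kappa(\sigma)|,\qquad|\sigma'(z)|\le|\kappa(\sigma)|.
\end{equation}

\begin{lem}\label{lem:disjoint}
The discs $\sigma(X)$, $\sigma\in\Sc^*$, are pairwise disjoint. Moreover, $\sum_{\sigma\ne1}|\kappa(\sigma)|^s<\infty$ for $s>s_0$.
\end{lem}

\begin{proof}
By \eqref{small}, $\sigma(X)$ misses $X$ when $\sigma\ne1$. Let $\sigma_1,\sigma_2\ne1$, write $\alpha_j,\beta_j,\kappa_j$ for their data, and assume $|\kappa_2|\le|\kappa_1|$. If $\alpha_1=\alpha_2$, then $\sigma_1^{-1}\sigma_2(z)=\pm z+b$. This map takes $\beta_2$ to $\beta_1$, so $|b|\le2B$. Thus boundedly many $\sigma$ share a value of $\alpha$, and the series converges by Lemma~\ref{lem:porous}.

Now suppose that $\sigma_1(z_1)=\sigma_2(z_2)=v$ with $z_1,z_2\in X$. If $\alpha_1=\alpha_2$, then $z_1=\pm z_2+b$. This forces the plus sign and $|b|\le1/2$, so $\sigma_1=\sigma_2$. If $\alpha_1\ne\alpha_2$, then $|\alpha_2-\alpha_1|\ge|\kappa_1\kappa_2|^{1/2}\ge|\kappa_2|$. Using $\sigma_1^{-1}(w)=\beta_1-\kappa_1/(w-\alpha_1)$, we obtain
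\[
|\sigma_1^{-1}(\alpha_2)-z_1|
=\frac{|\kappa_1|\,|v-\alpha_2|}{|v-\alpha_1|\,|\alpha_2-\alpha_1|}
=\frac{|\kappa_2|}{|\alpha_2-\alpha_1|}\cdot\frac{|z_1-\beta_1|}{|z_2-\beta_2|}\le2.
\]
So $D_{\alpha_1}(\infty,\alpha_2)=\sigma_1^{-1}(\alpha_2)-\beta_1$ is within $B+3$ of $\zeta$. But this number belongs to $\D(\sigma_2)\subset W$, a contradiction.
\end{proof}

Let $R=2|\zeta|$ and $Y=\{|z|\le R\}$, so that all the discs $\sigma(X)$ lie in $Y$. Choose $s_1<a<s_2$ in $I$, and let $Q$ be large. Coprime pairs have positive density in $\Z[\irm]^2$. Hence, for some $c>0$, there are at least $cQ^4$ rationals $r$ with $|r|<1/8$ and $Q/2<\den(r)\le Q$. Select $\lfloor Q^{2a}\rfloor$ of them. For each one choose $e\in G$ with
\[
\alpha(e)=\zeta+r,\qquad|\beta(e)-10R|\le1;
\]
the second condition is met by composing on the right with a translation. Let $\E$ be the set of these maps. For $|z|<2R$ we have $7R\le|z-\beta(e)|\le13R$, so
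\[
|e(z)-\alpha(e)|<\frac1{8Q^2},\qquad(13RQ)^{-2}\le|e'(z)|\le Q^{-2}.
\]
The points $\alpha(e)$ are $Q^{-2}$-separated. Therefore the maps $e\in\E$ send $\{|z|<2R\}$ to disjoint subsets of $X$.

For any set $\A$ with $1\in\A\subset\Sc^*$, Lemma~\ref{lem:disjoint} now shows that Theorem~\ref{thm:MU} applies to
\[
\Phi(\A)=\{\sigma\circ e:\sigma\in\A,\ e\in\E\}.
\]
Denote its limit set by $\Omega(\A)$, the dimension of that set by $\delta(\A)$, and its growth rate by $\lambda_\A(s)$. For $s>s_0$,
\[
\lfloor Q^{2a}\rfloor(13RQ)^{-2s}\le\lambda_\A(s)\le Q^{2a-2s}\Big(1+\sum_{\sigma\in\Sc^*\setminus\{1\}}|\kappa(\sigma)|^s\Big)<\infty.
\]
Fix $Q$ so large that $\lambda_\A(s_1)>1>\lambda_\A(s_2)$ for every $\A$. The function $\lambda_\A$ is continuous and strictly decreasing on $(s_0,\infty)$, so
\begin{equation}\label{regular}
s_1<\delta(\A)<s_2,\qquad\lambda_\A(\delta(\A))=1.
\end{equation}

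\begin{lem}\label{lem:dim}
Let $\B$ consist of the generators of $\Sc$ together with $\E$. Then $\dim_HC(\B)=\dim_H\Lambda(\B)=\delta(\Sc)$.
\end{lem}

\begin{proof}
Every product of elements of $\B$ has the form $f=\varphi_1\cdots\varphi_k\sigma$ with $k\ge0$, $\varphi_j\in\Phi(\Sc)$ and $\sigma\in\Sc$. Since $\sigma(\infty)\in Y\cup\{\infty\}$ and $e(Y\cup\{\infty\})\subset X$ for $e\in\E$, we have $f(\infty)\in\varphi_1\cdots\varphi_{k-1}(Y)$ when $k\ge1$. Hence $\Omega(\Sc)\subset C(\B)\subset\Lambda(\B)\subset Y\cup\{\infty\}$.

Let $P=\overline\Pi\cup\{\infty\}$, and let $v=\lim f_j(\infty)$ be a point of $\Lambda(\B)$. After passing to a subsequence, one of three cases occurs.
\begin{itemize}
\item All $f_j$ lie in $\Sc$. Then $v\in P$.
\item The first factors $\sigma_je_j$ of the $f_j$ have pairwise distinct $\sigma_j$. Then $f_j(\infty)\in\sigma_j(X)$ and $\kappa(\sigma_j)\to0$, so $v\in P$ by \eqref{small}.
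\item The $f_j$ have a common first factor $\varphi_1$. Then $v\in\varphi_1(\Lambda(\B))$.
\end{itemize}
Repeating the argument in the third case, we find that $v$ lies in $\Omega(\Sc)$ or in one of the countably many sets $\varphi_1\cdots\varphi_k(P)$. These sets have dimension at most $s_0<\delta(\Sc)$.
\end{proof}

\begin{lem}\label{lem:strict}
If $g\in\Sc^*\setminus\A$, then $\delta(\A\cup\{g\})>\delta(\A)$.
\end{lem}

\begin{proof}
Put $s=\delta(\A)$, and let $L$ and $\tilde L$ be the operators $L_s$ of $\Phi(\A)$ and $\Phi(\A\cup\{g\})$. Fix $e\in\E$ and let $\varepsilon=9^{-s}\min_Y|(ge)'|^s>0$. By \eqref{distortion}, each function $f=\tilde L^k1$ satisfies $\tilde Lf\ge Lf+\varepsilon f$. By induction, $\tilde L^k1\ge(L+\varepsilon)^k1$. By \eqref{distortion} and \eqref{regular}, $L^j1\ge9^{-s}$ for all $j$. Thus $\tilde L^k1\ge9^{-s}(1+\varepsilon)^k$, and $\lambda_{\A\cup\{g\}}(s)\ge1+\varepsilon$.
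\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\B$ as in Lemma~\ref{lem:dim} and put $\delta=\delta(\Sc)$. By \eqref{regular}, $\delta\in I$. Enumerating products of generators gives a computable sequence of finite sets $1\in\A_1\subset\A_2\subset\cdots$ with union $\Sc$. The numbers $\delta(\A_k)$ and $\delta(\A_k\cup\{g_n\})$ are computable, uniformly in $k$ and $n$. By Theorem~\ref{thm:MU}, they increase with $k$ to $\delta$ and $\delta(\Sc\cup\{g_n\})$ respectively. In particular, $\delta$ can be computed with an oracle for the halting problem.

Conversely, \eqref{member} and Lemma~\ref{lem:strict} give
\[
n\notin H\iff\delta(\A_k\cup\{g_n\})>\delta\ \text{ for some }k.
\]
Given arbitrarily good approximations to $\delta$, we can therefore enumerate the complement of $H$. Since $H$ is itself enumerable, we can then decide membership in $H$.
\end{proof}

\begin{remark}
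The lower bounds $\delta(\A_k)$ converge to $\delta$, so it is the upper bounds that fail. Consider any formal system whose theorems can be enumerated and which proves only true inequalities about $\delta$. There is $\varepsilon>0$ such that it proves no bound $\delta<a$ with rational $a<\delta+\varepsilon$.
\end{remark}

\section{Estimates for Displacements}\label{sec:disp}

We first show that narrowness survives some simple operations.

\begin{lem}\label{lem:narrow}
Let $\Rc\subset G$ be narrow.
\begin{enumerate}
\item[(a)] If $F\subset G$ is finite, then $F\Rc F$ is narrow.
\item[(b)] If $h\in G$ fixes a quadratic irrational over $\Q(\irm)$, then $\Rc\langle h\rangle$ is narrow.
\item[(c)] There are $\gamma_0\in G$ and $B_0$ such that each $g\in\gamma_0\Rc\gamma_0^{-1}$ either satisfies $|\alpha(g)|,|\beta(g)|\le B_0$ or has the form $\pm z+b$ with $|b|\le B_0$.
\end{enumerate}
\end{lem}

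\begin{proof}
Let $\omega$ be any quadratic irrational over $\Q(\irm)$. By Liouville's inequality and \eqref{disp}, $D_r(\infty,\omega)=O(1)$ for $r\ne\infty$. By invariance, $D_r(g(\infty),g(\omega))=O(1)$ for all $g\in G$ and $r\ne g(\infty)$. The constants depend only on $\omega$. If $g(\infty)\ne\infty$, it follows that, up to sign,
\[
D_r(\omega,g(\omega))=O(1)+
\begin{cases}
D_r(\infty,g(\infty)),&r\ne\infty,\ g(\infty),\\
\alpha(g),&r=\infty,\\
\beta(g),&r=g(\infty).
\end{cases}
\]
In the last two cases the left side is $g(\omega)-\omega$ and $g^{-1}(\omega)-\omega$ respectively. If $g(\infty)=\infty$, the left side is $g(0)+O(1)$ for $r=\infty$, and is $O(1)$ for other $r$. Hence a subset of $G$ is narrow if and only if the displacements of all its pairs $(\omega,g(\omega))$ lie in one strip set.

Part (b) follows by taking $\omega$ fixed by $h$. For (a), note that $D_r(\omega,f(\omega))$ is bounded in $r$ for fixed $f$, because $f(\omega)$ is also a quadratic irrational. Now use invariance and the identity
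\[
D_r(\omega,fgf'\omega)=D_r(\omega,f\omega)+D_r(f\omega,fg\omega)+D_r(fg\omega,fgf'\omega).
\]

For (c), the points $g^{\pm1}(\omega)$, $g\in\Rc$, lie in a strip set. Choose $b_0\in\Z[\irm]$ at distance at least $1$ from all of them, and put $\gamma_0=JT_{-b_0}$ and $\omega'=\gamma_0(\omega)$. Then $|g^{\pm1}(\omega')|\le1$ for all $g\in\gamma_0\Rc\gamma_0^{-1}$. The estimates above, applied with $\omega'$, give the result.
\end{proof}

A \emph{chain} is a sequence of cusps $r_0,\dots,r_m$, $m\ge1$, such that consecutive terms are distinct and
\[
|D_{r_j}(r_{j-1},r_{j+1})|\ge10\qquad(0<j<m).
\]

\begin{lem}\label{lem:chain}
The terms of a chain are distinct, and the following hold.
\begin{enumerate}
\item[(a)] If $r_0=\infty$, then $\den(r_j)$ increases strictly for $j\ge1$, and $|r_m-r_1|<1/4$.
\item[(b)] For $0<j<m$, $D_{r_j}(r_0,r_m)$ is within $1/2$ of $D_{r_j}(r_{j-1},r_{j+1})$.
\item[(c)] If a cusp $r$ is not a term of the chain, then $D_r(r_0,r_m)$ is within $1/2$ of $D_r(r_{k-1},r_k)$ for some $k$.
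\end{enumerate}
\end{lem}

\begin{proof}
For $0<j<m$ with $r_j$ finite, say that $j$ \emph{leans forward} if
\[
|r_{j+1}-r_j|\le\tfrac15\den(r_j)^{-2},
\]
and that it \emph{leans backward} if the same holds with $r_{j-1}$ in place of $r_{j+1}$. By \eqref{disp}, at least one of the two holds.

If $j$ leans forward, then $\den(r_{j+1})\ge5\den(r_j)$, so $j+1$ cannot lean backward. Thus all later indices below $m$ lean forward, and
\[
|r_m-r_j|\le\tfrac15(1+25^{-1}+25^{-2}+\cdots)<\tfrac14.
\]
The symmetric statement holds for leaning backward.

If $r_0=\infty$, the index $1$ cannot lean backward, which proves (a). Moving any term to $\infty$ and applying (a) to the two halves of the chain proves (b), and shows that the terms are distinct. For (c), move $r$ to $\infty$. Let $k$ be the first index that leans forward, with $k=m$ if there is none. Then $|r_m-r_k|<1/4$ and $|r_0-r_{k-1}|<1/4$.
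\end{proof}

\begin{cor}\label{cor:product}
Let $g=T_{b_0}h_1T_{b_1}\cdots h_mT_{b_m}$, where $m\ge1$, $b_j\in\Z[\irm]$, and no $h_j\in G$ fixes $\infty$. Suppose that
\[
d_j:=b_j+\alpha(h_{j+1})-\beta(h_j)\quad\text{satisfies}\quad|d_j|\ge10\qquad(0<j<m).
\]
Then $r_0=\infty$ and $r_j=T_{b_0}h_1\cdots T_{b_{j-1}}h_j(\infty)$ form a chain with $r_m=g(\infty)\ne\infty$ and $D_{r_j}(r_{j-1},r_{j+1})=\pm d_j$. Moreover,
\[
|\alpha(g)-b_0-\alpha(h_1)|<\tfrac14,\qquad|\beta(g)+b_m-\beta(h_m)|<\tfrac14,
\]
and each displacement of $(\infty,g(\infty))$ is, up to sign, within $1/2$ of some $d_j$ or of a displacement of some pair $(\infty,h_j(\infty))$.
\end{cor}

\begin{proof}
The inverse of $T_{b_0}h_1\cdots T_{b_{j-1}}h_j$ takes $r_{j-1},r_j,r_{j+1}$ to $\beta(h_j)$, $\infty$ and $b_j+\alpha(h_{j+1})$. Also, $(r_{j-1},r_j)$ is a $G$-image of $(\infty,h_j(\infty))$. Apply Lemma~\ref{lem:chain} to $g$, and apply part (a) of it to $g^{-1}$.
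\end{proof}

\section{The Case of a Punctured Torus Bundle}\label{sec:bundle}

Let $K$ be the free group on $x,y$, let $K^+$ be the set of nonempty positive words, and put $c=x^{-1}yxy^{-1}$. The automorphisms
\[
\psi_1:(x,y)\mapsto(x,yx),\qquad\psi_2:(x,y)\mapsto(yx,y)
\]
fix $c$ and map $K^+$ into itself. Let $\psi=\psi_1^2\psi_2^2$ and let $\Gamma=K\rtimes\langle t\rangle$, where $tkt^{-1}=\psi(k)$. This is the fundamental group of the once-punctured torus bundle with monodromy $R^2L^2$.

We also use the classical Fuchsian representation $k\mapsto k_0$ of $K$ onto the commutator subgroup of $\mathrm{PSL}_2(\Z)$ (see \cite{Cohn}), given by
\[
x_0(u)=1+\frac1{1+1/u},\qquad y_0(u)=2+\frac1{2+1/u}.
\]
Its quotient is a once-punctured torus, and $c_0(u)=u-6$. We need two known facts.

\begin{thm}\label{thm:known}
\textup{(a) (\cite{BMR})} The group $\Gamma$ can be realized as a one-cusped lattice in $\mathrm{PSL}_2(\C)$ that is commensurable with $G$, and hence is contained in $\mathrm{PGL}_2(\Q(\irm))$. We normalize it so that the stabilizer of $\infty$ is $\Gamma_\infty=\langle t,c\rangle$. Then $t=T_\tau$ and $c=T_{\tau'}$, where $\tau,\tau'\in\Q(\irm)$ are linearly independent over $\R$.

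\textup{(b) (\cite{Bowditch}; see also \cite{CD2} and \cite[Fact B and Theorem 1.2]{Gueritaud})} There is a continuous map $\iota:\R\cup\{\infty\}\to\hat\C$ with $\iota\circ k_0=k\circ\iota$ for all $k\in K$. The set $Z=\{u\in\R:\iota(u)=\infty\}$ consists of the far endpoints of those leaves of the two invariant foliations of $\psi$ that issue from the cusp $\infty$. In particular, $Z$ is a nonempty finite union of cosets of $6\Z$.
\end{thm}

By (a), $\Gamma$ is transitive on $\Q(\irm)\cup\{\infty\}$. Put $\ell(z)=\operatorname{Im}(z/\tau)$, so that $\ell(\tau')\ne0$.

\begin{lem}\label{lem:strip}
No element of $K^+$ fixes $\infty$. The numbers
\[
\ell(\alpha(k)),\qquad\ell(\beta(k)),\qquad\ell\big(\gamma k(\infty)-\gamma(\infty)\big)
\]
are bounded uniformly over $k\in K^+$ and over those $\gamma\in\Gamma$ for which $\gamma k(\infty)$ and $\gamma(\infty)$ are finite.
\end{lem}

\begin{proof}
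For $k\in K^+$, the number $k_0(\infty)$ has a regular continued fraction with all partial quotients equal to $1$ or $2$. Thus $k_0(\infty)\in[1,3]$, and $k_0^{-1}(\infty)\in[-1,0]$. In particular $k\notin\langle c\rangle=K\cap\Gamma_\infty$. By Legendre's theorem and the boundedness of the partial quotients, $|k_0(\infty)-p/q|\ge1/(5q^2)$ for every rational $p/q\ne k_0(\infty)$. Equivalently,
\begin{equation}\label{fuchsian}
|\gamma_0k_0(\infty)-\gamma_0(\infty)|\le5
\end{equation}
whenever $\gamma_0\in\mathrm{PSL}_2(\Z)$ and both points are finite.

The monodromy lifts to an orientation-preserving homeomorphism $t_0$ of $\R\cup\{\infty\}$ with $t_0k_0t_0^{-1}=\psi(k)_0$ for $k\in K$. It fixes $\infty$ and commutes with $c_0$. By equivariance, $\iota(\infty)=\infty$ and $\iota(k_0(\infty))=k(\infty)$. These points $k_0(\infty)$ are dense, so $\iota\circ t_0=t\circ\iota$. They include all the rationals, so no rational belongs to $Z$.

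The monotone sequence $t_0^n(x_0(\infty))=\psi^n(x)_0(\infty)$, $n\ge0$, stays in $[1,3]$. So $t_0$ has a real fixed point, and by periodicity all its orbits in $\R$ are bounded. As $Z$ is discrete and $t_0$-invariant, $t_0$ fixes every point of $Z$. Conversely, $\iota$ sends a fixed point of $t_0$ to the only fixed point $\infty$ of $t$. Hence $Z$ is exactly the set of real fixed points of $t_0$.

On each component of $\R\setminus Z$, the map $t_0$ therefore has a compact fundamental domain. The function $\ell\circ\iota$ is continuous and $t_0$-invariant there, so it is bounded on that component. There are finitely many components modulo $6$, and $\iota(u-6)=\iota(u)+\tau'$. Thus
\begin{equation}\label{linear}
\ell(\iota(u))=-\ell(\tau')\,u/6+O(1)\qquad(u\in\R\setminus Z).
\end{equation}
This bounds $\ell(\alpha(k))$ and $\ell(\beta(k))$. For the third quantity we may assume $\gamma\in K$, since $\Gamma=\langle t\rangle K$ and $t$ is a translation. The bound then follows from \eqref{fuchsian} and \eqref{linear}.
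\end{proof}

Consider a finite directed graph whose edges are labelled by elements of $G$. The label of a path is the product of its edge labels, from left to right. A subset of $G$ is \emph{rational} if it is the set of labels of the paths from one given vertex to another in such a graph. Let $\M=\{1,4,9,\frac14,\frac19\}$.

\begin{thm}\label{thm:gadget}
There are $\eta\in\Z[\irm]\setminus\{0\}$ and rational sets $\G_\mu\subset G$, $\mu\in\M$, with the following properties.
\begin{enumerate}
\item[(a)] $\G_\mu$ is narrow, none of its elements $g$ fixes $\infty$, and $\alpha(g),\beta(g)$ stay within a bounded distance of the line $\R\eta$.
\item[(b)] $T_{a\eta}JT_{-b\eta}\in\G_\mu$ for all integers $a,b\ge0$ with $a=\mu b$.
\item[(c)] If $g\in\G_\mu$ and $\alpha(g)=a\eta$ with $a\in\Z$, then $b=a/\mu$ is an integer and $g=T_{a\eta}JT_{-b\eta}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x_*=x^2$, $\alpha_*=\alpha(x_*)$ and $\beta_*=\beta(x_*)$. The element $x_*$ has a matrix over $\Q(\irm)$ whose determinant is a square, so $\kappa(x_*)=\nu^{-2}$ with $\nu\in\Q(\irm)$. For $\mu\in\M$, define affine maps in $\mathrm{PGL}_2(\Q(\irm))$ by
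\[
A(z)=\sqrt\mu\,\nu\,(z-\alpha_*),\qquad A'(z)=\frac{\sqrt\mu}{\nu}\,z+\beta_*.
\]
Then $Ax_*A'=J$, and for $k\in K^+$,
\begin{equation}\label{scaled}
\alpha(AkA')=\sqrt\mu\,\nu\,(\alpha(k)-\alpha_*),\qquad
\beta(AkA')=\frac{\nu}{\sqrt\mu}\,(\beta(k)-\beta_*).
\end{equation}

\emph{Step 1. The difference $\alpha(g)-\mu\beta(g)$ is bounded over all $g=AkA'$ with $k\in K^+$ and $\alpha(g)\in\Z[\irm]$.} By \eqref{scaled}, it is enough to bound $\alpha(k)-\beta(k)$. The possible values of $\alpha(k)$ fall into finitely many classes modulo $\Z\tau+\Z\tau'$. Fix one admissible $k'$ for each class. Any other $k$ in that class equals $T_pk'T_q$ with $T_p,T_q\in\Gamma_\infty$, and then
\[
\alpha(k)-\beta(k)=\alpha(k')-\beta(k')+p+q.
\]
Since $k,k'\in K$ and $\Gamma/K$ is abelian, $T_{p+q}\in K$, so $p+q\in\Z\tau'$. By Lemma~\ref{lem:strip}, $\ell(p+q)$ is bounded. Hence $p+q$ is bounded.

\emph{Step 2. Definition and rationality.} Let $\eta_0$ be the generator of $\Z[\irm]\cap\R\nu\tau$ that is a positive multiple of $\nu\tau$. Choose an integer $m\ge3$ such that, for every $\mu\in\M$, $m$ exceeds $36$ times the bound in Step 1 and $m\eta_0/(\sqrt\mu\,\nu\tau)$ is an integer. Let $G(m)$ be the principal congruence subgroup of level $m$, and put
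\[
\eta=m\eta_0,\qquad\G_\mu=AK^+A'\cap G(m)J.
\]
By commensurability, $K'=K\cap A^{-1}G(m)A$ has finite index in $K$. Since $AkA'=(Akx_*^{-1}A^{-1})J$, we have $AkA'\in G(m)J$ exactly when $k\in K'x_*$. This fails for $k=1$, because no element of $G(m)J$ fixes $\infty$.

Take as vertices the cosets $K'w_i$, starting from $w_0=1$. For $s\in\{x,y\}$ with $K'w_is=K'w_j$, draw an edge from $K'w_i$ to $K'w_j$ labelled $Aw_isw_j^{-1}A^{-1}\in G$. From the coset $K'w_f=K'x_*$, draw an edge labelled $Aw_fA'\in G$ to a new final vertex. The labels of the paths from $K'$ to the final vertex form $\G_\mu$.

\emph{Step 3. Proof of (a).} The assertions about $\infty$, $\alpha$ and $\beta$ follow from \eqref{scaled} and Lemma~\ref{lem:strip}. By commensurability, $GA$ is contained in finitely many cosets $f_j\Gamma$ with $f_j\in\mathrm{PGL}_2(\Q(\irm))$. Since $\Gamma$ is transitive on cusps, we may take each $f_j$ to be affine. A displacement of $(\infty,AkA'(\infty))=(A(\infty),Ak(\infty))$ therefore has the form
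\[
f_j\gamma k(\infty)-f_j\gamma(\infty),\qquad\gamma\in\Gamma.
\]
By Lemma~\ref{lem:strip}, it lies within a bounded distance of the line $\R f_j'\tau$, where $f_j'$ is the constant derivative of $f_j$.

\emph{Step 4. Proof of (b) and (c).} In (b), the number $n=a\eta/(\sqrt\mu\,\nu\tau)$ is a nonnegative integer. So $t^nx_*t^{-n}=\psi^n(x^2)$ belongs to $K^+$, and
\[
At^nx_*t^{-n}A'=T_{a\eta}JT_{-b\eta}\in G(m)J.
\]
In (c), the lower left entry of $g$ is a unit, because $\alpha(g)\in\Z[\irm]$. The congruence condition then gives $g=T_\alpha JT_{-\beta}$ with $\alpha,\beta\in m\Z[\irm]$. The number $36(\alpha-\mu\beta)$ lies in $m\Z[\irm]$ and has modulus less than $m$, so it is zero. Finally, $\beta=\alpha/\mu\in m\Z[\irm]\cap\R\eta=\Z\eta$.
\end{proof}

\section{Simulating a Register Machine}\label{sec:machine}

An \emph{instruction} is a pair $(\mu,e)\in\M\times\Z$. It applies to an integer $a$ if $a/\mu$ is an integer, and it replaces $a$ by $a/\mu+e$. A \emph{program} is a finite directed graph with an instruction on each edge and with distinct initial and final vertices. It \emph{accepts} $a$ if, along some path from the initial to the final vertex, the instructions can be applied in turn, starting from $a$ and ending with $0$.

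We turn the machine of Section~\ref{sec:prelim} into a program by coding the counters $(j,k)$ as $4^j9^k$. The counter associated with $\mu\in\{4,9\}$ is increased by $(1/\mu,0)$ and decreased by $(\mu,0)$. Its test for zero consists of the parallel branches
\[
(1,-e),\ (\mu,0),\ (1/\mu,e),\qquad0<e<\mu.
\]
Such a branch can be traversed exactly when $a\equiv e\pmod\mu$, and it leaves $a$ unchanged. At the halting state we attach loops $(4,0)$ and $(9,0)$, and an edge $(1,-1)$ to the final vertex. This program accepts $4^n$ if and only if $n\in H$, and an accepting run from $4^n$ involves only nonnegative values.

Let $W_0$ be a strip set containing $\D(g)$ for all $g\in\bigcup_\mu\G_\mu$. Choose $N\in\Z[\irm]$ with $|N|\ge10$ and $\dist(N,W_0)>1$. By Theorem~\ref{thm:gadget}(a), we may also take $N$ so far from $\R\eta$ that Corollary~\ref{cor:product} applies to every product
\begin{equation}\label{forward}
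f=h_1T_{N-e_1\eta}\cdots h_mT_{N-e_m\eta},\qquad m\ge1,\quad h_j\in\G_{\mu_j},\quad e_j\in\Z.
\end{equation}
Let $\F$ be the set of these products for which $(\mu_1,e_1),\dots,(\mu_m,e_m)$ are the instructions along a path from the initial to the final vertex. Put
\[
E=JT_N,\qquad\Lc=\{fE^{-l}:f\in\F,\ l\ge0\},\qquad t_n=T_{4^n\eta}.
\]
The set $\Lc$ is rational, since each edge of the program can be replaced by a graph for $\G_\mu$ followed by an edge labelled $T_{N-e\eta}$.

\begin{lem}\label{lem:sim}
We have $t_n\in\Lc$ if and only if $n\in H$. The set
\[
\Lc^*=\{T_{j\eta}fE^l:j,l\in\Z,\ f\in\F\cup\{1\}\}
\]
is narrow.
\end{lem}

\begin{proof}
If $a=\mu b$ and $a'=b+e$, then
\begin{equation}\label{step}
(T_{a\eta}JT_{-b\eta})\,T_{N-e\eta}=T_{a\eta}\,E\,T_{-a'\eta}.
\end{equation}
By Theorem~\ref{thm:gadget}(b), an accepting run of length $m$ from $4^n$ therefore gives $t_nE^m\in\F$. So $t_n\in\Lc$ when $n\in H$.

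Conversely, suppose that a product \eqref{forward}, now with $m\ge0$, equals $T_{a\eta}E^l$ with $a\in\Z$ and $l\ge0$. We show by induction on $m$ that its instructions can be applied in turn to $a$ and end with $0$. By Corollary~\ref{cor:product}, each side fixes $\infty$ only if $m=0$ or $l=0$ respectively. So if one of $m,l$ vanishes, then both do, and $a=0$.

Let $m,l\ge1$. Corollary~\ref{cor:product} gives two chains from $\infty$ to $f(\infty)$. The first comes from \eqref{forward}, and the second from $T_{a\eta}JT_N\cdots JT_N$. We compare them using Lemma~\ref{lem:chain}(b) and (c).
\begin{itemize}
\item At an interior term of the first chain, the displacement of $(\infty,f(\infty))$ has modulus greater than $9$. All displacements of $(\infty,J(\infty))=(\infty,0)$ have modulus at most $1$, by \eqref{disp}. So this cusp is a term of the second chain.
\item At an interior term of the second chain, the displacement of $(\infty,f(\infty))$ is within $1/2$ of $\pm N$, and hence is not within $1/2$ of $W_0$. So this cusp is a term of the first chain.
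\end{itemize}
The chains thus have the same terms, and by Lemma~\ref{lem:chain}(a) they have them in the same order. Comparing the first finite terms gives $\alpha(h_1)=a\eta$. By Theorem~\ref{thm:gadget}(c), the first instruction applies to $a$, say with result $a'$, and $h_1T_{N-e_1\eta}$ is given by \eqref{step}. The remaining factors of $f$ then multiply to $T_{a'\eta}E^{l-1}$, and the induction continues. Taking $a=4^n$ shows that $t_n\in\Lc$ implies $n\in H$.

For the products $T_{j\eta}f$ with $f\in\F$, the numbers $d_i$, $b_0+\alpha(h_1)$ and $\beta(h_m)-b_m$ of Corollary~\ref{cor:product} all stay within a bounded distance of $\R\eta$. So these products, together with the translations $T_{j\eta}$, form a narrow set. The fixed points of $E$ solve $z^2+Nz+1=0$ and are irrational, since $|N|\ge10$. Lemma~\ref{lem:narrow}(b) completes the proof.
\end{proof}

Fix a labelled graph with vertices $1,\dots,v$ in which $\Lc$ is the set of labels of paths from $1$ to $2$, and in which every vertex lies on such a path. Let $\Rc$ consist of
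\begin{itemize}
\item the labels of all paths in this graph;
\item the elements $t_n$;
\item the elements $t_n^{-1}\rho$, where $\rho$ labels a path, possibly empty, that starts at $1$.
\end{itemize}
Every path extends to a path from $1$ to $2$ by adding one of finitely many beginnings and endings. So $\Rc\subset F\Lc^*F$ for a finite set $F$, and $\Rc$ is narrow. Take $\gamma_0$ and $B_0$ from Lemma~\ref{lem:narrow}(c), fix an integer $M\ge B_0+2$, and put
\[
v_p=JT_{pM}\gamma_0,\qquad u_p=T_{100p}\,v_p\qquad(1\le p\le v).
\]

\begin{lem}\label{lem:marker}
Let $\rho\in\Rc$, and suppose that $p\ne q$ or $\rho\ne1$. Then $h=v_p\rho v_q^{-1}$ does not fix $\infty$, and $|\alpha(h)|,|\beta(h)|\le1$. The set of all such $h$ is narrow.
\end{lem}

\begin{proof}
With $\rho'=\gamma_0\rho\gamma_0^{-1}$ we have $h(\infty)=J(w)$, where $w=pM+\rho'(-qM)$. If $\rho'(\infty)\ne\infty$, then $|\rho'(-qM)|\le B_0+1$, so $|w|\ge1$. If $\rho'(z)=\pm z+b$, then $w=(p\mp q)M+b$ is a Gaussian integer. Since $|b|<M$, it vanishes only when $p=q$ and $\rho'=1$. In both cases $|h(\infty)|\le1$. The same argument applies to $h^{-1}$. Narrowness follows from Lemma~\ref{lem:narrow}(a).
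\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $\Sc$ be the monoid generated by the elements $u_pau_q^{-1}$, one for each edge from $p$ to $q$ with label $a$. Let $g_n=u_1t_nu_2^{-1}$. If $n\in H$, then $t_n$ labels a path from $1$ to $2$, and the product of the corresponding generators telescopes to $g_n$. This proves (ii). Lemma~\ref{lem:marker} shows that the elements $g_n=T_{100}(v_1t_nv_2^{-1})T_{-200}$ are all confined, for suitable $B$ and $W$. This proves (i).

For (iii), let $n\notin H$, and write $g\in\Sc_n\setminus\{1\}$ as a shortest word in the generators. These are the elements $u_pau_q^{-1}$ and the five elements $u\,u_2t_n^{-1}u_1^{-1}$, $u\in\U$. Merge a letter $u_pau_q^{-1}$ with the preceding letter whenever that letter ends in $u_p^{-1}$. Each resulting factor has one of two forms:
\[
u_p\rho u_q^{-1},\qquad\text{or}\qquad u\,u_2(t_n^{-1}\rho)u_q^{-1}.
\]
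In the first form $\rho$ labels a nonempty path from $p$ to $q$, and in the second it labels a path from $1$ to $q$. In the first form we cannot have $p=q$ and $\rho=1$, because the word is shortest. In the second we cannot have $q=2$ and $t_n^{-1}\rho=1$, by Lemma~\ref{lem:sim}. So each factor equals $T_{100p}hT_{-100q}$, possibly preceded by an element of $\U$, with $h$ as in Lemma~\ref{lem:marker}.

Between two consecutive maps $h$ there stands one of
\[
T_{100(p-q)}\ \text{ with }p\ne q,\qquad
T_{100(p-q)+b}\ \text{ with }T_b\in\U,\qquad
T_{-100q}\,J\,T_{100p}.
\]
Each translation here has length at least $20$. Count every occurrence of $J$ from $\U$, including one at the start of the word, as a further map $h$; it has $\alpha(J)=\beta(J)=0$. Then $g$ is a product as in Corollary~\ref{cor:product}, with $|d_j|\ge18$. The numbers $b_j$ and $d_j$ are bounded, and the maps $h_j$ belong to a narrow set, independently of $n$ and $g$. The corollary shows that $g$ is confined, for a choice of $B$ and $W$ that is also independent of $n$ and $g$.
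\end{proof}

\begin{remark}
We have not estimated $s_0$ or written out the blocks. The argument does not cover systems in which every block is a single digit. It also says nothing about the arithmetic nature of the dimensions of contracting systems such as those in \cite{FN}. It cannot be repeated with real digits, since membership in finitely generated subsemigroups of $\mathrm{GL}_2(\Z)$ is decidable \cite{CK}.
\end{remark}

\end{document}
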